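\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Lh}{\mathcal{L}_{\rm H}}
\newcommand{\Lnh}{\mathcal{L}_{\rm NH}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Tr}{Tr}

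\title{The optimal convergence rate of Adaptive Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive Langevin dynamics couples Langevin dynamics on $\RR^n$, with friction~$\gamma$, to a Nos\'e--Hoover thermostat of thermal mass~$\eps^2$. For every smooth convex potential with Poincar\'e constant~$m$, we prove convergence in $L^2$ at the rate $\min(\gamma,m/\gamma,n/(\gamma\eps^2))$, up to universal constants. For nonconvex potentials, including all those treated by Leimkuhler, Sachs and Stoltz, the first term is divided by a factor which depends only on the potential. The terms $\gamma\eps^2$ and $\gamma/\eps^2$ in earlier bounds are thus removed, and the rate does not deteriorate as the thermal mass vanishes. We prove matching upper bounds on the spectral gap: at large friction for all these potentials, and for all values of the parameters for convex potentials with a rotational symmetry. We also bound the asymptotic variance of physical observables uniformly in the thermal mass.
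\end{abstract}

\section{Introduction}\label{sec:intro}

Langevin dynamics samples a probability measure proportional to $\e^{-U(q)}\dd q$ on~$\RR^n$ by balancing friction against noise. The balance is lost when the force $-\nabla U$ is itself noisy, as happens when it is estimated from a subsample of a data set. Adaptive Langevin dynamics~\cite{JL,Ding} restores it through a feedback of Nos\'e--Hoover type~\cite{Nose}. In the normalization of Leimkuhler, Sachs and Stoltz~\cite{LSS}, and at unit temperature, it reads
\begin{equation}\label{eq:sde}
\begin{aligned}
\dd q&=p\,\dd t,\\
\dd p&=\Big(-\nabla U(q)-\frac{\xi}{\eps}\,p-\gamma p\Big)\dd t+\sqrt{2\gamma}\,\dd W,\\
\dd\xi&=\frac1\eps\big(|p|^2-n\big)\dd t,
\end{aligned}
\end{equation}
where $\gamma>0$ is the mean friction and $\eps^2>0$ is the thermal mass. The invariant probability measure
\[
\pi(\dd q\,\dd p\,\dd\xi)\propto\exp\Big(-U(q)-\frac{|p|^2}{2}-\frac{\xi^2}{2}\Big)\dd q\,\dd p\,\dd\xi
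\]
depends on neither parameter. The parameters should therefore be judged by the speed of convergence to~$\pi$.

Exponential ergodicity was proved by Herzog~\cite{Herzog} with a Lyapunov function. Quantitative rates were first obtained in~\cite{LSS}, by the $L^2$ hypocoercivity method of Dolbeault, Mouhot and Schmeiser~\cite{DMS}. For a fixed potential, Theorem~2.1 in the corrected version of~\cite{LSS} gives a rate of order
\begin{equation}\label{eq:old}
\min\Big(\frac1\gamma,\ \frac1{\gamma\eps^2},\ \gamma\eps^2,\ \frac{\gamma}{\eps^2}\Big).
\end{equation}
The resolvent was studied with Schur complements in~\cite{BFLS}. Delande~\cite{Delande} proved a semiclassical version of~\eqref{eq:old}, and an Eyring--Kramers formula for fixed $\gamma$ and~$\eps$.

A second approach uses space-time Poincar\'e inequalities~\cite{AAMN,CLW}. Let $m$ be the Poincar\'e constant of~$\e^{-U}$ and $\tau=\min(m,n/\eps^2)$. Assuming $\nabla^2U\geq-K$, together with an upper bound on the second derivatives of~$U$ measured by a constant~$L$, Brigati, L\"orler and Wang~\cite{BLW} obtain a rate of order
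\begin{equation}\label{eq:BLW}
\frac{\gamma\tau}{\tau+\gamma^2+K+L+\eps^{-2}}.
\end{equation}
This is the best bound we know of. For a fixed potential it has the same order as~\eqref{eq:old}. As noted in~\cite{BLW}, it does not fully recover the rate $\gamma m/(m+\gamma^2+K)$ of standard Langevin dynamics~\cite{CLW,FLL}, in which $L$ does not appear.

We prove that, up to a universal constant, the rate is at least
\begin{equation}\label{eq:new}
\Big(\frac{1+K/m}{\gamma}+\frac{\gamma}{m}+\frac{\gamma\eps^2}{n}\Big)^{-1},
\end{equation}
under an assumption weaker than those of~\cite{LSS} and~\cite{BLW}. So the thermostat adds only the term $\gamma\eps^2/n$ to the known bound on the relaxation time of Langevin dynamics. Both $L$ and $\eps^{-2}$ disappear from~\eqref{eq:BLW}, and~\eqref{eq:old} improves to $\min(\gamma,\gamma^{-1},(\gamma\eps^2)^{-1})$. The gain is unbounded in two regimes. For $\gamma=1$ and $\eps\to0$ the rate is of order~$1$ instead of~$\eps^2$, and for $\gamma=1/\eps\to0$ it is of order~$\eps^{-1}$ instead of~$\eps^{-3}$. We also show that~\eqref{eq:new} is optimal in the class of convex potentials, in every dimension $n\geq2$ and for all $\gamma,\eps,m$.

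The proof uses a modified norm as in~\cite{DMS}, without a spectral shift as in Fan, Li and Lu~\cite{FLL}. The new ingredient is the corrector which defines this norm. We build it from first integrals of the thermostat flow and of the Hamiltonian flow, so that the two flows do not interfere with each other.

Section~\ref{sec:main} states the results on convergence and proves~\eqref{eq:new}. The upper bounds on the spectral gap are proved in Section~\ref{sec:sharp}, and the asymptotic variance is estimated in Section~\ref{sec:clt}. The appendix deals with the domain of the generator.

\section{Sharp hypocoercivity of Adaptive Langevin dynamics}\label{sec:main}

The generator of~\eqref{eq:sde} is $\Lc=\Ac-\gamma\nabla_p^*\nabla_p$, where adjoints are taken in $L^2(\pi)$ and
\[
\Ac=\Lh+\frac1\eps\Lnh,\qquad \Lh=p\cdot\nabla_q-\nabla U\cdot\nabla_p,\qquad \Lnh=Q\,\partial_\xi-\xi\,p\cdot\nabla_p,\qquad Q=|p|^2-n.
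\]
The operators $\Lh$ and $\Lnh$ are antisymmetric. Working at unit temperature is no restriction. At inverse temperature~$\beta$, multiplying $(q,p,\xi)$ by~$\sqrt\beta$ leads to~\eqref{eq:sde} with potential $\beta U(\cdot/\sqrt\beta)$ and thermal mass~$\beta\eps^2$.

\subsection{Assumptions and notation}

We write $\pi=\pi_q\otimes\pi_p\otimes\pi_\xi$. The norm and scalar product of $L^2(\pi)$ are $\|\cdot\|$ and $\ip\cdot\cdot$, and $L^2_0(\pi)$ is the subspace of functions with mean zero. Functions are real, except when spectra are discussed. Matrices carry the Frobenius norm and scalar product, the latter denoted by a colon. The notation $a\lesssim b$ means $a\leq Cb$ with a \emph{universal} constant~$C$, independent of $n,U,\gamma,\eps$.

\begin{assumption}\label{as}
The function $U$ is smooth, $\e^{-U}$ is integrable, and the largest constant~$m$ such that $m\operatorname{Var}_{\pi_q}(h)\leq\|\nabla h\|^2$ for all $h\in H^1(\pi_q)$ is positive. There is $K\geq0$ such that, for $\alpha\in\{0,1/n\}$ and all $X\in C_c^\infty(\RR^n,\RR^n)$,
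\begin{equation}\label{eq:curv}
\int_{\RR^n}\Big(X\cdot\nabla^2U\,X+K|X|^2+\frac1{24}|\nabla X|^2\Big)\e^{-(1+2\alpha)U}\dd q\geq0.
\end{equation}
\end{assumption}

Condition~\eqref{eq:curv} is clear if $\nabla^2U\geq-K$. Since log-concave probability measures satisfy a Poincar\'e inequality~\cite{Bobkov}, every smooth convex~$U$ with $\e^{-U}$ integrable satisfies Assumption~\ref{as} with $K=0$.

Condition~\eqref{eq:curv} also follows from the bound $|\nabla^2U|\leq c_3(1+|\nabla U|)$ assumed in~\cite{LSS}, with $K$ depending only on $c_3$ and~$n$. Indeed, $V=(1+2\alpha)U$ then satisfies $|\Delta V|\leq\frac14|\nabla V|^2+C$ and $|\nabla^2U|\leq\frac1{192}|\nabla V|^2+C$. The identity $\int|\nabla V|^2h^2\e^{-V}=\int(h^2\Delta V+2h\nabla h\cdot\nabla V)\e^{-V}$ and the first bound give
\[
\int|\nabla V|^2h^2\e^{-V}\leq\int(8|\nabla h|^2+2Ch^2)\e^{-V},\qquad h\in C_c^\infty.
\]
Applying this to the components of~$X$ and using the second bound gives~\eqref{eq:curv}.

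Throughout, we set
\[
B=\sqrt{1+K/m},\qquad\theta=\frac n{\eps^2},\qquad\tau=\min(m,\theta).
\]
Let $\Pi$ and $P_\xi$ denote integration with respect to $\pi_p$ and~$\pi_\xi$. The Gaussian Poincar\'e inequality gives $\|(1-\Pi)f\|\leq\|\nabla_pf\|$. On the space $\Mc=\Pi L^2_0(\pi)$ of mean-zero functions of $(q,\xi)$, consider the self-adjoint operator
\[
\Tc=T_q+\theta T_\xi,\qquad T_q=\nabla_q^*\nabla_q,\qquad T_\xi=\partial_\xi^*\partial_\xi .
\]
The operators $T_q$ and $T_\xi$ commute, and $T_\xi$ has the Hermite polynomials as eigenfunctions, with eigenvalues $0,1,2,\dots$. The bottom of the spectrum of~$\Tc$ is therefore~$\tau$.

From now on $\Lc$ is the closure in $L^2(\pi)$ of the generator defined on $C_c^\infty(\RR^{2n+1})$. It generates a contraction semigroup, which is the transition semigroup of~\eqref{eq:sde} (Appendix~\ref{app}). Let $\Dc$ be the space of functions $\phi\in L^2(\pi)$ for which the distributions $\nabla_p\phi$ and $\Ac\phi$ are in $L^2(\pi)$. For $f\in\Dom(\Lc)$ and $\phi\in\Dc$,
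\begin{equation}\label{eq:weak}
-\ip{\Lc f}{f}=\gamma\|\nabla_pf\|^2,\qquad-\ip{\Lc f}{\phi}=\ip{f}{\Ac\phi}+\gamma\ip{\nabla_pf}{\nabla_p\phi}.
\end{equation}
These identities hold for $f\in C_c^\infty$ by integration by parts. They pass to the closure because the first one controls $\nabla_pf$ by the graph norm. Taking $\phi=1$ shows that $L^2_0(\pi)$ is invariant under the semigroup. Every $\psi\in\Dom(\Tc)$ belongs to~$\Dc$, and since $\|Q\|^2=2n$,
\begin{equation}\label{eq:Apsi}
\Ac\psi=p\cdot\nabla_q\psi+\frac Q\eps\,\partial_\xi\psi,\qquad\Pi\Ac\psi=0,\qquad\|\Ac\psi\|^2\leq2\|\Tc^{1/2}\psi\|^2.
\end{equation}

\subsection{Exponential convergence and optimality of the rate}

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that, under Assumption~\ref{as}, for all $\gamma,\eps>0$, $t\geq0$ and $\varphi\in L^2_0(\pi)$,
\[
\|\e^{t\Lc}\varphi\|\leq\sqrt2\,\e^{-c\lambda t}\|\varphi\|,\qquad\frac1\lambda=\frac{1+K/m}{\gamma}+\frac\gamma m+\frac{\gamma\eps^2}{n}.
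\]
\end{theorem}

Define $\gap(\Lc)$ as the infimum of the real part of the spectrum of $-\Lc$ on $L^2_0(\pi)$. Taking Laplace transforms gives the following consequence.

\begin{corollary}\label{cor:inv}
The operator $\Lc$ is invertible on $L^2_0(\pi)$, with $\|\Lc^{-1}\|\lesssim1/\lambda$, and $\gap(\Lc)\geq c\lambda$.
\end{corollary}

In particular, the gap stays bounded away from zero as $\eps\to0$. The decay of order~$\eps^2$ observed in~\cite[Section~4.1]{LSS} on a fixed Galerkin space is thus an effect of the truncation.

The next result, proved in Section~\ref{sec:sharp}, gives bounds in the other direction. An upper bound on the gap limits the exponential rate even if the prefactor is allowed to depend on the parameters.

\begin{theorem}\label{thm:sharp}
Suppose that Assumption~\ref{as} holds.
\begin{enumerate}
\item[(i)] For all $\gamma,\eps>0$, one has $\|\Lc^{-1}\|\geq\max(\gamma/m,\gamma\eps^2/n)$.
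\item[(ii)] There is a universal constant $C_1$ such that $\gap(\Lc)\leq2\min(m/\gamma,n/(\gamma\eps^2))$ whenever $\gamma\geq C_1B\sqrt\tau$.
\item[(iii)] If $n\geq2$, and $U$ is convex and invariant under rotations of the $(q_1,q_2)$ plane, then $\gap(\Lc)\leq(1+1/n)\gamma$ for all $\gamma,\eps>0$.
\end{enumerate}
Consequently, for the potentials in~(iii), such as $U(q)=m|q|^2/2$, and for all $\gamma,\eps>0$,
\begin{equation}\label{eq:twosided}
\min\Big(\gamma,\frac m\gamma,\frac n{\gamma\eps^2}\Big)\lesssim\gap(\Lc)\lesssim\min\Big(\gamma,\frac m\gamma,\frac n{\gamma\eps^2}\Big).
\end{equation}
\end{theorem}

\begin{remark}
By~(ii), the gap is of order~$\lambda$ for every admissible potential when $\gamma\geq C_1B\sqrt\tau$. At smaller friction we do not claim that $\lambda$ is attained by each individual potential, nor that the factor $1+K/m$ is optimal. The proof of~(iii) uses a first integral of the deterministic Nos\'e--Hoover flow. Without symmetry, the existence of such an integral is a question about the ergodicity of that flow; see~\cite{LLM}.
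\end{remark}

Theorem~\ref{thm:main} rests on the following corrector, which is constructed in Section~\ref{sec:corrector}.

\begin{proposition}\label{prop:Phi}
There are a universal constant $C_0\geq1$ and a linear map $\Phi:\Mc\to\Dc$ such that, for all $u\in\Mc$, one has $\Pi\Ac\Phi u=-u$ and
\[
\|\Ac\Phi u\|\leq C_0B\|u\|,\qquad\|\Phi u\|\leq C_0B\|\Tc^{-1/2}u\|,\qquad\|\nabla_p\Phi u\|\leq C_0\|\Tc^{-1/2}u\|.
\]
\end{proposition}

Taking $\phi=\Phi u$ in~\eqref{eq:weak}, we obtain for $f\in\Dom(\Lc)$ and $u\in\Mc$ that
\begin{equation}\label{eq:key}
\big|\ip{\Lc f}{\Phi u}-\ip fu\big|\leq C_0\big(B\|u\|+\gamma\|\Tc^{-1/2}u\|\big)\|\nabla_pf\|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma=4C_0(B+\gamma/\sqrt\tau)$ and $a=\gamma/\Gamma^2$. On $L^2_0(\pi)$ define
\[
\mathscr H(f)=\frac12\|f\|^2-a\ip{f}{\Phi\Pi f}.
\]
Since $\Gamma^2\geq64C_0^2B\gamma/\sqrt\tau$, we have $a\|\Phi\|\leq aC_0B/\sqrt\tau\leq1/64$. Hence $\frac13\|f\|^2\leq\mathscr H(f)\leq\frac23\|f\|^2$.

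By density we may assume $\varphi\in\Dom(\Lc)\cap L^2_0(\pi)$. With $f=\e^{t\Lc}\varphi$ and $y=\|\nabla_pf\|$,
\[
\frac{\dd}{\dd t}\mathscr H(f)=-\gamma y^2-a\ip{\Lc f}{\Phi\Pi f}-a\ip{f}{\Phi\Pi\Lc f}.
\]
By~\eqref{eq:key} and $\|\Pi f\|^2\geq\|f\|^2-y\|f\|$,
\[
\ip{\Lc f}{\Phi\Pi f}\geq\|f\|^2-\big(1+C_0B+C_0\gamma/\sqrt\tau\big)y\|f\|.
\]
For $\psi=\Tc^{-1}\Pi\Lc f$, equations~\eqref{eq:weak} and~\eqref{eq:Apsi} give
\[
\|\Tc^{1/2}\psi\|^2=\ip{\Lc f}\psi=-\ip{(1-\Pi)f}{\Ac\psi}\leq\sqrt2\,y\|\Tc^{1/2}\psi\|.
\]
Thus $\|\Tc^{-1/2}\Pi\Lc f\|\leq\sqrt2\,y$ and $\|\Phi\Pi\Lc f\|\leq\sqrt2\,C_0By$. Altogether, by Young's inequality,
\[
\frac{\dd}{\dd t}\mathscr H(f)\leq-\gamma y^2-a\|f\|^2+a\Gamma y\|f\|\leq-\frac34a\|f\|^2\leq-a\mathscr H(f).
\]
Therefore $\|\e^{t\Lc}\varphi\|^2\leq2\e^{-at}\|\varphi\|^2$. Finally, $1/a\lesssim B^2/\gamma+\gamma/\tau\leq1/\lambda$.
\end{proof}

\begin{remark}
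The usual corrector has the form $\Ac\psi$, and two terms of $\Ac^2\psi$ cause the losses in~\eqref{eq:old} and~\eqref{eq:BLW}. The term $\eps^{-1}\xi\,p\cdot\nabla_q\psi$ arises because the thermostat does not conserve~$p$. We remove it by using instead the first integral
\begin{equation}\label{eq:integral}
p\,\e^{-(|p|^2+\xi^2)/(2n)}
\end{equation}
of~$\Lnh$; indeed $\Lnh p=-\xi p$ and $\Lnh(|p|^2+\xi^2)=-2n\xi$. This is a form of the classical conservation of momentum in Nos\'e's extended system~\cite{Nose}. The term $\eps^{-1}p\cdot\nabla U\,\partial_\xi\psi$ arises because the Hamiltonian flow does not conserve the kinetic energy. We reduce it by adding a localized version of the potential energy to~$Q/2$.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:Phi}}\label{sec:corrector}

The potential enters only through the following estimates in the variable~$q$, which are proved in Section~\ref{sec:elliptic}.

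\begin{lemma}\label{lem:ell}
Suppose that Assumption~\ref{as} holds.
\begin{enumerate}
\item[(i)] For $\psi\in\Dom(T_q)$, one has $\|\nabla^2\psi\|\lesssim B\|T_q\psi\|$.
\item[(ii)] For $u\in L^2_0(\pi_q)$ there is a vector field $X$, depending linearly on~$u$, such that
\[
\nabla^*X=u,\qquad\|X\|\lesssim\|T_q^{-1/2}u\|,\qquad\|DX\|\lesssim B\|u\|,
\]
where $(DX)_{ij}=\partial_iX_j+\frac1n(\partial_iU)X_j$.
\item[(iii)] There is a linear operator $\Ec$ on $L^2(\pi_q)$ with $\|\Ec\|\lesssim\sqrt nB$ such that, for $h\in H^1(\pi_q)$, the distribution $Zh=h\nabla U-\nabla\Ec h$ satisfies $\|Zh\|\lesssim\sqrt nB\|\nabla h\|$.
\end{enumerate}
\end{lemma}

We use the following Gaussian moments in $L^2(\pi_p)$, for a vector~$x$ and a matrix~$M$:
\begin{equation}\label{eq:moments}
\|Q\,p\cdot x\|^2=(2n+8)|x|^2,\qquad\|Q^2\|^2=12n^2+48n,\qquad\|(pp^T-I):M\|^2\leq2|M|^2.
\end{equation}
The first corrector involves the energy.

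\begin{lemma}\label{lem:Phi1}
For $v\in\Mc$, let $\psi=\Tc^{-1}v$, $\chi=\partial_\xi\psi$ and
\[
\Phi_1v=p\cdot\nabla_q\psi+\frac1\eps\Big(\frac Q2\chi+\Ec\chi\Big).
\]
Then $\Phi_1v\in\Dc$, $\Pi\Ac\Phi_1v=-v$, $\nabla_p^*\nabla_p\Phi_1v=\Ac\psi$, and
\[
\|\Ac\Phi_1v\|\lesssim B\|v\|+\frac{\|P_\xi v\|}{\eps\sqrt m},\qquad\|\Phi_1v\|\lesssim B\|\Tc^{-1/2}v\|,\qquad\|\nabla_p\Phi_1v\|=\|\Tc^{-1/2}v\|.
\]
\end{lemma}

\begin{proof}
By density it suffices to treat $v$ polynomial in~$\xi$. Then $\psi$ is polynomial in~$\xi$ with coefficients in $\Dom(T_q)$, and the computations below hold in the sense of distributions. We have
\begin{equation}\label{eq:norms}
\|\Tc^{-1/2}v\|^2=\|\nabla_q\psi\|^2+\theta\|\chi\|^2,\qquad\|v\|^2=\|T_q\psi\|^2+2\theta\|\nabla_q\chi\|^2+\theta^2\|T_\xi\psi\|^2.
\end{equation}
The first identity and Lemma~\ref{lem:ell}(iii) give the bound on $\Phi_1v$. The two claims involving $\nabla_p$ follow from $\nabla_p\Phi_1v=\nabla_q\psi+\eps^{-1}p\chi$. Next,
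\begin{align*}
\Lh(p\cdot\nabla_q\psi)&=(pp^T-I):\nabla_q^2\psi-T_q\psi,\\
\Lnh(p\cdot\nabla_q\psi)&=Q\,p\cdot\nabla_q\chi-\xi\,p\cdot\nabla_q\psi,\\
\Lh\big(\tfrac Q2\chi+\Ec\chi\big)&=\tfrac Q2\,p\cdot\nabla_q\chi-p\cdot Z\chi,\\
\Lnh\big(\tfrac Q2\chi+\Ec\chi\big)&=\tfrac{Q^2}2\partial_\xi\chi-(Q+n)\xi\chi+Q\,\Ec\partial_\xi\chi.
\end{align*}
Since $\xi\chi=T_\xi\psi+\partial_\xi\chi$, we find $\Ac\Phi_1v=-v+r_0+r_1+r_2$, with
\begin{gather*}
r_0=(pp^T-I):\nabla_q^2\psi,\qquad r_1=\frac1\eps\,p\cdot\Big(\frac32Q\nabla_q\chi-Z\chi-\xi\nabla_q\psi\Big),\\
r_2=\frac1{\eps^2}\Big[\Big(\frac{Q^2}2-n\Big)\partial_\xi\chi+Q\big(\Ec\partial_\xi\chi-\xi\chi\big)\Big].
\end{gather*}
Each $r_i$ satisfies $\Pi r_i=0$. We estimate them using~\eqref{eq:moments} and Lemma~\ref{lem:ell}. First, $\|r_0\|\lesssim B\|T_q\psi\|$. Second, the Hermite expansion gives $\|\partial_\xi\chi\|\leq\|T_\xi\psi\|$, hence $\|\xi\chi\|\leq2\|T_\xi\psi\|$ and $\|r_2\|\lesssim B\theta\|T_\xi\psi\|$. Third, the relations $\xi=\partial_\xi+\partial_\xi^*$ and
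\[
\|\partial_\xi^*h\|^2=\|\partial_\xi h\|^2+\|h\|^2\leq2\|\partial_\xi h\|^2+\|P_\xi h\|^2
\]
give $\|\xi\nabla_q\psi\|\leq3\|\nabla_q\chi\|+\|\nabla_qP_\xi\psi\|$. As $P_\xi\psi=T_q^{-1}P_\xi v$, we get
\[
\|r_1\|\lesssim B\sqrt\theta\,\|\nabla_q\chi\|+\frac{\|P_\xi v\|}{\eps\sqrt m}.
\]
The second identity in~\eqref{eq:norms} concludes the proof.
\end{proof}

The only obstruction left comes from functions of~$q$ alone. For these we use~\eqref{eq:integral}. Let
\[
\rho(p,\xi)=\Big(1+\frac1n\Big)^{(n+3)/2}\e^{-(|p|^2+\xi^2)/(2n)},\qquad b(\xi)=\frac n{n+1}\Pi\rho=\Big(1+\frac1n\Big)^{1/2}\e^{-\xi^2/(2n)}.
\]
Then $0<\rho\leq\e^2$, $0<b\leq\sqrt2$ and $P_\xi b=1$.

\begin{lemma}\label{lem:Phi0}
For $u\in L^2_0(\pi_q)$, let $\Phi_0u=\rho\,p\cdot X$, with $X$ given by Lemma~\ref{lem:ell}(ii). Then $\Phi_0u\in\Dc$ and
\[
\Pi\Ac\Phi_0u=-bu,\qquad\|\Ac\Phi_0u\|\lesssim B\|u\|,\qquad\|\Phi_0u\|+\|\nabla_p\Phi_0u\|\lesssim\|T_q^{-1/2}u\|.
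\]
\end{lemma}

\begin{proof}
The last bound follows from $\nabla_p\Phi_0u=\rho\,\big(X-\frac1np\,(p\cdot X)\big)$. Since $\Lnh\Phi_0u=0$,
\[
\Ac\Phi_0u=\Lh\Phi_0u=\rho\,\big(pp^T:DX-\nabla U\cdot X\big).
\]
Adding $u=-\operatorname{div}X+\nabla U\cdot X$ and $\Tr DX=\operatorname{div}X+\frac1n\nabla U\cdot X$ gives $\nabla U\cdot X=\frac n{n+1}(u+\Tr DX)$. Hence
\[
\Ac\Phi_0u=\rho\,\Big(pp^T-\frac n{n+1}I\Big):DX-\frac n{n+1}\rho\,u.
\]
For fixed $\xi$, the measure $\rho\,\pi_p$ is a multiple of the centered Gaussian with covariance $\frac n{n+1}I$. So $\Pi$ annihilates the first term and maps the second to $-bu$. The first term equals $\rho\,[(pp^T-I):DX+\Tr DX/(n+1)]$. Its norm is $\lesssim\|DX\|$, by~\eqref{eq:moments} and $|\Tr DX|\leq\sqrt n|DX|$.
\end{proof}

To prove Proposition~\ref{prop:Phi}, let $u\in\Mc$ and set
\[
u_0=P_\xi u,\qquad v=u-bu_0,\qquad\Phi u=\Phi_0u_0+\Phi_1v.
\]
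Then $\Pi\Ac\Phi u=-bu_0-v=-u$. Moreover $P_\xi v=0$ and $\|v\|\leq3\|u\|$. We also have $\|\Tc^{-1/2}v\|\leq3\|\Tc^{-1/2}u\|$, because
\[
\|\Tc^{-1/2}(bu_0)\|\leq\|b\|\,\|T_q^{-1/2}u_0\|,\qquad\|T_q^{-1/2}u_0\|=\|P_\xi\Tc^{-1/2}u\|\leq\|\Tc^{-1/2}u\|.
\]
The required bounds now follow from Lemmas~\ref{lem:Phi1} and~\ref{lem:Phi0}.\qed

\subsection{Proof of Lemma~\ref{lem:ell}}\label{sec:elliptic}

We use differential forms on~$\RR^n$, with their Euclidean norm, and identify vector fields with $1$-forms. Let $e_i$ be exterior multiplication by $\dd q_i$ and let $\iota_i$ be its transpose. Then $e_i\iota_j+\iota_je_i=\delta_{ij}$, and $\sum_i|\iota_i\omega|^2=k|\omega|^2$ for a $k$-form~$\omega$. For $\alpha\in\{0,1/n\}$, set
\[
D_i=\partial_i+\alpha\,\partial_iU,\qquad D_i^*=-\partial_i+(1+\alpha)\partial_iU,\qquad d_\alpha=\sum_ie_iD_i,\qquad d_\alpha^*=\sum_i\iota_iD_i^*.
\]
We write $d=d_0$, $d^*=d_0^*$ and $|D\omega|^2=\sum_i|D_i\omega|^2$. The $D_i$ commute, so $d_\alpha^2=0$. Finally, let
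\[
\mu=6(m+K)=6mB^2,\qquad\kappa=\frac{1+2\alpha}{1+\alpha}\in\Big[1,\frac32\Big],\qquad N(\omega)^2=\|d_\alpha\omega\|^2+\|d_\alpha^*\omega\|^2+\mu\|\omega\|^2.
\]
The next lemma comes from the Bochner--Weitzenb\"ock formula for the Witten Laplacian (see for instance~\cite{HN}). Its point is that $\kappa d^*$ is a small perturbation of~$d_\alpha^*$ in every dimension.

\begin{lemma}\label{lem:gaffney}
Let $\omega$ be a form of degree $1$ or $2$. Suppose that $\omega$, $d_\alpha\omega$, and at least one of $d^*\omega$, $d_\alpha^*\omega$, belong to $L^2(\pi_q)$. Then
\[
\|D\omega\|\leq\frac2{\sqrt3}N(\omega),\qquad\|\kappa d^*\omega-d_\alpha^*\omega\|\leq\frac1{\sqrt3}N(\omega),\qquad N(\omega)\lesssim\|d_\alpha\omega\|+\|d^*\omega\|+\sqrt\mu\|\omega\|.
\]
\end{lemma}

\begin{proof}
Let first $\omega\in C_c^\infty$ have degree $k\in\{1,2\}$. From $[D_i,D_j^*]=(1+2\alpha)\partial_{ij}^2U$ we get
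\[
\|d_\alpha\omega\|^2+\|d_\alpha^*\omega\|^2=\|D\omega\|^2+(1+2\alpha)\sum_{i,j}\ip{\partial^2_{ij}U\,\iota_i\omega}{\iota_j\omega}.
\]
Applied to $\e^{\alpha U}X$, condition~\eqref{eq:curv} reads $\ip X{\nabla^2U\,X}\geq-K\|X\|^2-\frac1{24}\|DX\|^2$. We use it for the vector fields $((\iota_i\omega)_I)_{1\leq i\leq n}$, where $I$ runs over the components of a $(k-1)$-form, and sum over~$I$. As $(1+2\alpha)k\leq6$, the last term above is at least $-6K\|\omega\|^2-\frac14\|D\omega\|^2$. This gives the first inequality.

The second follows from the first, since $\kappa\partial_i^*=D_i^*-\frac\alpha{1+\alpha}D_i$ and
\[
\frac\alpha{1+\alpha}\Big|\sum_i\iota_iD_i\omega\Big|\leq\frac{\sqrt n}{n+1}|D\omega|\leq\frac12|D\omega|.
\]
The third follows from $N(\omega)\leq\|d_\alpha\omega\|+\kappa\|d^*\omega\|+\sqrt\mu\|\omega\|+N(\omega)/\sqrt3$.

For general $\omega$, multiply by a cutoff $\zeta(q/j)$ and then mollify. The commutators of the cutoff with $d_\alpha,d^*,d_\alpha^*$ have norm $O(1/j)$, and these operators have constant principal coefficients. So $\omega$ is a limit of $C_c^\infty$ forms in the graph norm given by the hypothesis. By the inequalities just proved, the approximating sequence is Cauchy for all the norms involved, and we can pass to the limit.
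\end{proof}

\begin{lemma}\label{lem:decomp}
Let $F$ be a $1$-form with $F,d^*F\in L^2(\pi_q)$. Then $F=X+d^*\Omega$, where the $1$-form $X$ and the $2$-form $\Omega$ are in $L^2(\pi_q)$, depend linearly on~$F$, and satisfy
\[
d^*X=d^*F,\qquad\|X\|+\|D\Omega\|\lesssim\|F\|,\qquad\|DX\|\lesssim\|d^*F\|+\sqrt\mu\|F\|.
\]
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the Hilbert space of $2$-forms $\Theta\in L^2(\pi_q)$ with $d_\alpha\Theta=0$ and $d_\alpha^*\Theta\in L^2(\pi_q)$, with the norm~$N$. (It is $\{0\}$ if $n=1$.) By Lemma~\ref{lem:gaffney}, the bilinear form
\[
\mathfrak a(\Omega,\Theta)=\mu\ip\Omega\Theta+\kappa\ip{d^*\Omega}{d_\alpha^*\Theta}
\]
differs from the scalar product of $\mathcal V$ by at most $N(\Omega)N(\Theta)/\sqrt3$. The Lax--Milgram theorem gives a unique $\Omega\in\mathcal V$ with $\mathfrak a(\Omega,\Theta)=\kappa\ip F{d_\alpha^*\Theta}$ for all $\Theta\in\mathcal V$, and $N(\Omega)\lesssim\|F\|$. Set $X=F-d^*\Omega$. Then $d^*X=d^*F$, Lemma~\ref{lem:gaffney} gives $\|X\|+\|D\Omega\|\lesssim\|F\|$, and
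\begin{equation}\label{eq:LM}
\kappa\ip X{d_\alpha^*\Theta}=\mu\ip\Omega\Theta,\qquad\Theta\in\mathcal V.
\end{equation}
Let $\Theta$ be any $2$-form in $C_c^\infty$, and let $\Theta'$ be its orthogonal projection onto the closed subspace $\ker d_\alpha$ of $L^2(\pi_q)$. The form $\Theta-\Theta'$ is orthogonal to $\Omega$, and to $d_\alpha Y$ for all $Y\in C_c^\infty$. So $d_\alpha^*\Theta'=d_\alpha^*\Theta$ and $\Theta'\in\mathcal V$, and~\eqref{eq:LM} also holds for~$\Theta$. This means that $\kappa d_\alpha X=\mu\Omega$, whence $\|d_\alpha X\|\lesssim\sqrt\mu\|F\|$. Lemma~\ref{lem:gaffney}, applied to~$X$, gives the last bound.
\end{proof}

We now prove the three parts of Lemma~\ref{lem:ell}.

\emph{Part (i).} Apply Lemma~\ref{lem:gaffney} with $\alpha=0$ to $\omega=d\psi$, and use $\|\nabla\psi\|\leq m^{-1/2}\|T_q\psi\|$.

\emph{Part (ii).} Apply Lemma~\ref{lem:decomp} with $\alpha=1/n$ to $F=dT_q^{-1}u$. Here $d^*F=u$ and $\|F\|=\|T_q^{-1/2}u\|\leq m^{-1/2}\|u\|$.

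\emph{Part (iii).} The space $\nabla H^1(\pi_q)$ of gradients is closed in $L^2(\pi_q)$, by the Poincar\'e inequality. For $h\in C_c^\infty$, let $\Ec h\in H^1(\pi_q)$ be the mean-zero function whose gradient is the orthogonal projection of $h\nabla U$ onto this space. Then $Zh$ is orthogonal to gradients. For $g\in L^2_0(\pi_q)$ and $\psi=T_q^{-1}g$, part~(i) gives
\[
\ip{\Ec h}g=\ip{h}{\nabla U\cdot\nabla\psi}=\ip h{g+\Delta\psi}\lesssim\sqrt nB\|h\|\|g\|.
\]
Hence $\Ec$ extends to $L^2(\pi_q)$ with the stated norm.

Lemma~\ref{lem:decomp} with $\alpha=0$ gives $Zh=X+d^*\Omega$ with $d^*X=0$, that is, $\nabla U\cdot X=\operatorname{div}X$. Since $\partial_iU=\partial_i+\partial_i^*$ and $d^2h=0$, we also have $dU\wedge dh=\sum_ie_i\partial_i^*dh$. Therefore
\begin{align*}
\|Zh\|^2=\ip{h\,dU}{Zh}&=\ip h{\nabla U\cdot X}+\ip{dh\wedge dU}\Omega=\ip h{\operatorname{div}X}-\Big\langle dh,\sum_i\iota_i\partial_i\Omega\Big\rangle\\
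&\leq\sqrt n\big(\|h\|\|\nabla X\|+\|\nabla h\|\|\nabla\Omega\|\big).
\end{align*}
As $\|\nabla X\|\lesssim\sqrt\mu\|Zh\|$ and $\|\nabla\Omega\|\lesssim\|Zh\|$, we conclude that
\begin{equation}\label{eq:Z}
\|Zh\|\lesssim\sqrt n\big(\sqrt\mu\|h\|+\|\nabla h\|\big).
\end{equation}
By density of $C_c^\infty$, this bound and the orthogonality of $Zh$ to gradients extend to all $h\in H^1(\pi_q)$.

For $h=1$ we have $Z1=\nabla w$, where $w=U-\Ec1\in H^1_{\rm loc}$. The truncations $w_k=\max(-k,\min(w,k))$ are in $H^1(\pi_q)$, so
\[
0=\ip{Z1}{\nabla w_k}=\int_{\{|w|<k\}}|Z1|^2\,\dd\pi_q.
\]
Thus $Z1=0$. We may therefore subtract the mean of~$h$ in~\eqref{eq:Z}, and the Poincar\'e inequality finishes the proof.\qed

\begin{remark}
The proof shows that $\Ec1=U-\int U\,\dd\pi_q$. For convex~$U$, the bound on $\Ec$ thus extends, up to a constant, the known inequality $\operatorname{Var}_{\pi_q}(U)\leq n$; see~\cite{FMW}.
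\end{remark}

\section{Upper bounds on the spectral gap}\label{sec:sharp}

We prove the three parts of Theorem~\ref{thm:sharp} in turn. Together with Corollary~\ref{cor:inv} they imply~\eqref{eq:twosided}, since $\gamma\leq C_1^2\tau/\gamma$ when $K=0$ and~(ii) does not apply. We write $G=-\Lc^{-1}$ on $L^2_0(\pi)$.

\subsection{Proof of Theorem~\ref{thm:sharp}(i)}

Let $g\in L^2_0(\pi)$, $f=Gg$ and $v\in\Mc$. By~\eqref{eq:weak} and Lemma~\ref{lem:Phi1},
\begin{equation}\label{eq:gpsi}
\ip g{\Tc^{-1}v}=\ip f{\Ac\Tc^{-1}v}=\ip{\nabla_pf}{\nabla_p\Phi_1v}.
\end{equation}
For $g=v$ this gives $\|\Tc^{-1/2}v\|\leq\|\nabla_pf\|$. Hence
\begin{equation}\label{eq:varlow}
\ip v{Gv}=\gamma\|\nabla_pf\|^2\geq\gamma\ip v{\Tc^{-1}v},\qquad v\in\Mc,
\end{equation}
and $\|G\|\geq\gamma/\tau$.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}(ii)}

Since $G$ need not be normal, a lower bound on its norm does not locate its spectrum. We use in addition the time reversal $(Rf)(q,p,\xi)=f(q,-p,-\xi)$. Call $f$ even or odd according as $Rf=f$ or $Rf=-f$, and let $P_\pm=(1\pm R)/2$. As $R\Ac R=-\Ac$, the operator $R\Lc$ is symmetric on $C_c^\infty$, hence on $\Dom(\Lc)$. It follows that $RG$ is self-adjoint.

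Let $\mathcal X_2$ be the space of odd functions orthogonal to~$\xi$. Its orthogonal complement $\mathcal X_1$ in $L^2_0(\pi)$ is spanned by $\xi$ and the even functions.

\begin{lemma}\label{lem:spectrum}
Let $\widetilde G,S$ be bounded operators on $L^2_0(\pi)$ such that $R\widetilde G$ is self-adjoint and $\|\widetilde G-S\|\leq0.01$. Suppose that $S$ is self-adjoint and nonnegative, commutes with~$R$, and has $\xi$ as an eigenvector. Suppose also that $\|S\|\geq1$ and that $S\leq1/2$ on~$\mathcal X_2$. Then the spectral radius of $\widetilde G$ is at least~$0.6$.
\end{lemma}

\begin{proof}
Suppose not. Then the self-adjoint operator $M(s)=R(s-\widetilde G)$ is invertible for all $s\geq0.6$. Write it in blocks with respect to $\mathcal X_1\oplus\mathcal X_2$. It is within $0.01$ of the block diagonal operator $R(s-S)$, so $M_{22}(s)\leq-0.09$ and $\|M_{12}(s)\|\leq0.01$. The Schur complement $\Sigma(s)=M_{11}-M_{12}M_{22}^{-1}M_{21}$ is therefore self-adjoint, invertible and continuous in $s\geq0.6$, and
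\[
\big\|\Sigma(s)-R(s-S)|_{\mathcal X_1}\big\|\leq0.02.
\]
The rank of its negative spectral projection does not depend on~$s$. This rank is~$1$, because $\Sigma(s)/s\to R|_{\mathcal X_1}$ as $s\to\infty$. Now $\Sigma(0.6)$ is negative on the even functions in the spectral subspace $\{S>0.62\}$, so these span a space of dimension at most~$1$. Counting $\xi$ as well, the spectrum of~$S$ has at most two points in $(0.62,\infty)$.

Hence, for some $r\in\{0.7,0.8,0.9\}$, the circle $\{|s|=r\}$ is at distance at least $0.05$ from the spectrum of~$S$. This circle lies in the resolvent set of $S+t(\widetilde G-S)$ for all $t\in[0,1]$, and the associated Riesz projection is norm continuous in~$t$. The projection is not the identity at $t=0$, as $\|S\|>r$. So it is not the identity at $t=1$. Thus $\widetilde G$ has spectrum outside the circle, a contradiction.
\end{proof}

We apply the lemma to $\widetilde G=(\tau/\gamma)G$. It yields a point of the spectrum of $-\Lc$ of modulus at most $\tau/(0.6\gamma)\leq2\tau/\gamma$, which proves~(ii). It remains to construct $S$ when $\eta=B\sqrt\tau/\gamma$ is smaller than a universal constant. For $\eta\leq1$, Corollary~\ref{cor:inv} gives $\|G\|\lesssim\gamma/\tau$. So if $\|g\|=1$ and $f=Gg$, then
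\begin{equation}\label{eq:y}
\|(1-\Pi)f\|\leq\|\nabla_pf\|=\sqrt{\ip fg/\gamma}\lesssim\tau^{-1/2}.
\end{equation}
We distinguish two cases, with a small universal constant $c_1\in(0,1)$ fixed in the first one.

\emph{Case $m\leq c_1\theta$.} Here $\tau=m$. Take $S=P_+\widetilde GP_+$. This operator is self-adjoint and nonnegative, and it vanishes on odd functions. Applying~\eqref{eq:varlow} to functions of~$q$ gives $\|S\|\geq1$. The function $u=\Pi P_-f$ is odd in~$\xi$, so $\|\Tc^{-1/2}u\|\leq\theta^{-1/2}\|u\|$. By~\eqref{eq:key}, Proposition~\ref{prop:Phi} and~\eqref{eq:y},
\[
\|P_-f\|\leq\|u\|+\|(1-\Pi)f\|\lesssim\frac B{\sqrt\tau}+\frac\gamma{\sqrt{\tau\theta}}\leq\frac\gamma\tau\big(\eta+\sqrt{c_1}\big).
\]
As $P_+GP_-=-(P_-GP_+)^*$, we obtain $\|\widetilde G-S\|\leq2\|P_-\widetilde G\|\lesssim\eta+\sqrt{c_1}$. So $\|\widetilde G-S\|\leq0.01$ if $c_1$ and $\eta$ are small enough.

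\emph{Case $m>c_1\theta$.} Take $S=\tau\Tc^{-1}\Pi$, so that $\|S\|=1$ and $\xi$ is an eigenvector. On $\Mc\cap\mathcal X_2$ we have $\Tc\geq\min(\theta+m,3\theta)\geq2\tau$, so $S\leq1/2$ on~$\mathcal X_2$. For $v\in\Mc$, equations~\eqref{eq:weak} and~\eqref{eq:gpsi} give
\[
\ip g{\Phi_1v}=-\ip fv+\ip{(1-\Pi)f}{\Ac\Phi_1v}+\gamma\ip g{\Tc^{-1}v}.
\]
Since $\eps^{-2}\leq\theta<m/c_1$, Lemma~\ref{lem:Phi1} gives $\|\Ac\Phi_1v\|\lesssim B\|v\|$ and $\|\Phi_1v\|\lesssim B\tau^{-1/2}\|v\|$. With~\eqref{eq:y}, it follows that $\|f-\gamma\Tc^{-1}\Pi g\|\lesssim B/\sqrt\tau$. Hence $\|\widetilde G-S\|\lesssim\eta$, and the lemma applies for small~$\eta$.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}(iii)}

Let $J=q_1p_2-q_2p_1$ be the angular momentum, and
\[
\phi=J\exp\Big(-\frac1n\Big[U(q)+\frac{|p|^2}2+\frac{\xi^2}2\Big]\Big).
\]
Then $\Lh\phi=0$ by rotational invariance, and $\Lnh\phi=0$ by~\eqref{eq:integral}. Both $\phi$ and $\nabla_p\phi$ are bounded, because a convex $U$ with $\e^{-U}$ integrable grows at least linearly. The measure $\e^{-|p|^2/n}\pi_p$ is a multiple of the Gaussian with covariance $sI$, where $s=n/(n+2)$. Hence
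\begin{equation}\label{eq:ratio}
\frac{\|\nabla_p\phi\|^2}{\|\phi\|^2}=\frac1s\Big(1-\frac{2s}n+\frac{(n+2)s^2}{n^2}\Big)=1+\frac1n.
\end{equation}
We turn this into a spectral bound by a positivity argument in the spirit of Donsker and Varadhan~\cite{DV}.

The group $O(2)$ acts simultaneously on $(q_1,q_2)$ and $(p_1,p_2)$. This action preserves $\pi$ and commutes with~$\Lc$. Consider the invariant subspace and the closed cone
\[
\mathcal S=\{f\in L^2_0(\pi):f\circ O=(\det O)f\text{ for all }O\in O(2)\},\qquad\mathcal C=\{f\in\mathcal S:f\geq0\text{ on }\{J>0\}\}.
\]
We have $\phi\in\mathcal C$. Averaging over the group shows that $C_c^\infty\cap\mathcal S$ is a core for $\Lc$ on~$\mathcal S$. A function $f$ in this core vanishes on $\{J=0\}$, since each point of this set is fixed by a reflection. So $f^\flat=\mathbf 1_{\{J>0\}}\min(f,0)$ is Lipschitz with compact support, and $\ip{\Lc f}{f^\flat}=-\gamma\|\nabla_pf^\flat\|^2\leq0$. The inequality $\ip{\Lc f}{f^\flat}\leq0$ extends by continuity to $\Dom(\Lc)\cap\mathcal S$.

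For real $z<\gap(\Lc)$, let $G_z=(-\Lc-z)^{-1}$. If $z<0$, $g\in\mathcal C$ and $f=G_zg$, then $0\geq\ip g{f^\flat}\geq|z|\|f^\flat\|^2$. So $G_z$ preserves~$\mathcal C$ for $z<0$. The expansion $G_z=\sum_{k\geq0}(z-z')^kG_{z'}^{k+1}$, used in finitely many small steps with $z>z'$, extends this to all $z<\gap(\Lc)$.

Fix $0<z<\gap(\Lc)$, and let $f=G_z\phi\in\mathcal C$ and $\phi_+=\max(\phi,0)$. For any smooth $w:\RR\to\RR$ with $w$ and $w'$ bounded,
\[
-\ip{\Lc f}{\phi_+^2w(f)}=\gamma\int\Big(\phi_+^2w'(f)|\nabla_pf|^2+2\phi_+w(f)\nabla_p\phi_+\cdot\nabla_pf\Big)\dd\pi.
\]
Indeed, this holds for $f\in C_c^\infty$ because $\Ac(\phi_+^2)=0$, and it extends to $\Dom(\Lc)$ by dominated convergence. Let $\delta>0$ and choose $w$ with $w(x)=1/(x+\delta)$ for $x\geq0$. Then $w'(f)=-w(f)^2$ on $\{\phi>0\}$, and completing the square gives
\[
\int_{\{\phi>0\}}\phi^2\,\frac{zf+\phi}{f+\delta}\,\dd\pi\leq\gamma\|\nabla_p\phi_+\|^2.
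\]
As $\delta\to0$, Fatou's lemma yields $z\|\phi_+\|^2\leq\gamma\|\nabla_p\phi_+\|^2$. By reflection symmetry and~\eqref{eq:ratio}, $z\leq(1+1/n)\gamma$. Letting $z$ increase to $\gap(\Lc)$ concludes the proof.\qed

\section{Central limit theorem and asymptotic variance}\label{sec:clt}

For a stationary ergodic Markov process and a function $\varphi$ in the range of its $L^2$ generator, time averages of~$\varphi$ satisfy a central limit theorem~\cite{Bhattacharya}. By Theorem~\ref{thm:main} and Corollary~\ref{cor:inv}, this applies to~\eqref{eq:sde} started from~$\pi$ and to every $\varphi\in L^2_0(\pi)$:
\[
\frac1{\sqrt t}\int_0^t\varphi(q_s,p_s,\xi_s)\,\dd s\xrightarrow[t\to\infty]{\rm law}\mathcal N\big(0,\sigma^2_{\eps,\gamma}(\varphi)\big),\qquad\sigma^2_{\eps,\gamma}(\varphi)=2\ip\varphi{G\varphi}\lesssim\frac{\|\varphi\|^2}{\lambda}.
\]
In practice the observable does not depend on~$\xi$. For such observables, the variance was shown in~\cite{LSS} to converge as $\eps\to\infty$, under extra conditions on $U$ and~$\varphi$. The experiments there also suggest that it remains bounded as $\eps\to0$. The corrector gives a bound for all~$\eps$ at once.

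\begin{proposition}\label{prop:var}
Under Assumption~\ref{as}, if $\varphi\in L^2_0(\pi)$ depends only on $(q,p)$, then
\[
\sup_{\eps>0}\sigma^2_{\eps,\gamma}(\varphi)\lesssim\Big(\frac{1+K/m}\gamma+\frac\gamma m\Big)\|\varphi\|^2.
\]
\end{proposition}

\begin{proof}
Let $\|\varphi\|=1$, $f=G\varphi$, $y=\|\nabla_pf\|$ and $u=\Pi\varphi$. Since $u$ depends only on~$q$, we have $\|\Tc^{-1/2}u\|\leq m^{-1/2}$. By~\eqref{eq:key} and Proposition~\ref{prop:Phi},
\[
\gamma y^2=\ip f\varphi\leq y+|\ip fu|\lesssim\Big(B+\frac\gamma{\sqrt m}\Big)y+\frac B{\sqrt m}.
\]
Young's inequality gives $\sigma^2_{\eps,\gamma}(\varphi)=2\gamma y^2\lesssim B^2/\gamma+\gamma/m$.
\end{proof}

This is the bound that the convergence rate of~\cite{CLW,FLL} gives for Langevin dynamics without a thermostat.

\appendix
\section{Essential maximal dissipativity of the generator}\label{app}

We adapt the cutoff argument used in~\cite[Chapter~5]{HN} for Langevin dynamics; see also~\cite{Delande}. Constants here may depend on $n,\gamma,\eps,U$ and~$f$. The operator $\Lc$ is dissipative on $C_c^\infty$. By the Lumer--Phillips theorem, its closure generates a contraction semigroup if every $f\in L^2(\pi)$ orthogonal to $(1-\Lc)C_c^\infty$ vanishes.

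Such an $f$ solves $(1+\Ac+\gamma\nabla_p^*\nabla_p)f=0$ in the sense of distributions. The vector fields $\partial_{p_i}$, $[\partial_{p_i},\Ac]$ and $[\partial_{p_1},[\partial_{p_1},\Ac]]=2\eps^{-1}\partial_\xi$ span $\RR^{2n+1}$ at every point, so $f$ is smooth by H\"ormander's theorem~\cite{Hormander}. Testing the equation with $\zeta^2f$, where $\zeta\in C_c^\infty$, gives
\[
I^2:=\|\zeta f\|^2+\gamma\|\nabla_p(\zeta f)\|^2=\gamma\|f\nabla_p\zeta\|^2+\ip{\zeta f}{f\Ac\zeta}.
\]
Take $\zeta=\zeta_0(|q|^2/j^2)\,\zeta_0((|p|^2+\xi^2)/k^2)$, where $\zeta_0\in C_c^\infty(\RR)$ equals $1$ near~$0$ and $j,k\geq1$. For fixed~$j$, the functions $\nabla_p\zeta$, $\nabla U\cdot\nabla_p\zeta$ and $\Lnh\zeta$ are uniformly $O(1/k)$. For the last one this follows from $\Lnh(|p|^2+\xi^2)=-2n\xi$. Moreover $|p\cdot\nabla_q\zeta|\leq C|p|/j$, and $\||p|\zeta f\|\leq CI$ since $p_i=\partial_{p_i}+\partial_{p_i}^*$. Thus $I^2\leq C_j/k+CI/j$. Letting $k\to\infty$ and then $j\to\infty$ gives $f=0$.

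It remains to identify the semigroup. Let $P_t$ be the transition semigroup of~\eqref{eq:sde}, killed at a possible explosion time. On any ball, $U$ agrees with a potential that is quadratic at infinity, for which the Gibbs measure is invariant~\cite{Herzog,LSS}. Killing the process when $q$ leaves the ball, and letting the radius grow, shows that $\int P_tf\,\dd\pi\leq\int f\,\dd\pi$ for $f\geq0$. So $P_t$ is a contraction on $L^2(\pi)$. By It\^o's formula, $P_tf-f=\int_0^tP_s\Lc f\,\dd s$ for $f\in C_c^\infty$. Hence $P_t$ is strongly continuous and its generator extends~$\Lc$, so that $P_t=\e^{t\Lc}$ by maximality. Since $\e^{t\Lc}$ preserves the mean, the process started from $\pi$ does not explode and is stationary.

\begin{thebibliography}{99}

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat and M.~Novack, \emph{Variational methods for the kinetic Fokker--Planck equation}, Anal. PDE 17 (2024), 1953--2010.

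\bibitem{BFLS} E.~Bernard, M.~Fathi, A.~Levitt and G.~Stoltz, \emph{Hypocoercivity with Schur complements}, Ann. H. Lebesgue 5 (2022), 523--557.

\bibitem{Bhattacharya} R.~N.~Bhattacharya, \emph{On the functional central limit theorem and the law of the iterated logarithm for Markov processes}, Z. Wahrsch. Verw. Gebiete 60 (1982), 185--201.

\bibitem{Bobkov} S.~G.~Bobkov, \emph{Isoperimetric and analytic inequalities for log-concave probability measures}, Ann. Probab. 27 (1999), 1903--1921.

\bibitem{BLW} G.~Brigati, F.~L\"orler and L.~Wang, \emph{Hypocoercivity meets lifts}, arXiv:2412.10890.

\bibitem{CLW} Y.~Cao, J.~Lu and L.~Wang, \emph{On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics}, Arch. Ration. Mech. Anal. 247 (2023), article 90.

\bibitem{Delande} L.~Delande, \emph{Sharp spectral gap of adaptive Langevin dynamics}, arXiv:2403.00552.

\bibitem{Ding} N.~Ding, Y.~Fang, R.~Babbush, C.~Chen, R.~D.~Skeel and H.~Neven, \emph{Bayesian sampling using stochastic gradient thermostats}, Advances in Neural Information Processing Systems (2014), 3203--3211.

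\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015), 3807--3828.

\bibitem{DV} M.~D.~Donsker and S.~R.~S.~Varadhan, \emph{On a variational formula for the principal eigenvalue for operators with maximum principle}, Proc. Natl. Acad. Sci. USA 72 (1975), 780--783.

\bibitem{FLL} Z.~Fan, B.~Li and J.~Lu, \emph{Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method}, arXiv:2604.10068.

\bibitem{FMW} M.~Fradelizi, M.~Madiman and L.~Wang, \emph{Optimal concentration of information content for log-concave densities}, in High Dimensional Probability VII, Birkh\"auser, 2016, 45--60.

\bibitem{HN} B.~Helffer and F.~Nier, \emph{Hypoelliptic Estimates and Spectral Theory for Fokker--Planck Operators and Witten Laplacians}, Lecture Notes in Math. 1862, Springer, 2005.

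\bibitem{Herzog} D.~P.~Herzog, \emph{Exponential relaxation of the Nos\'e--Hoover equation under Brownian heating}, Commun. Math. Sci. 16 (2018), 2231--2260.

\bibitem{Hormander} L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.

\bibitem{JL} A.~Jones and B.~Leimkuhler, \emph{Adaptive stochastic methods for sampling driven molecular systems}, J. Chem. Phys. 135 (2011), 084125.

\bibitem{LLM} F.~Legoll, M.~Luskin and R.~Moeckel, \emph{Non-ergodicity of Nos\'e--Hoover dynamics}, Nonlinearity 22 (2009), 1673--1694.

\bibitem{LSS} B.~Leimkuhler, M.~Sachs and G.~Stoltz, \emph{Hypocoercivity properties of adaptive Langevin dynamics}, SIAM J. Appl. Math. 80 (2020), 1197--1222; corrected version, arXiv:1908.09363.

\bibitem{Nose} S.~Nos\'e, \emph{A unified formulation of the constant temperature molecular dynamics methods}, J. Chem. Phys. 81 (1984), 511--519.

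\end{thebibliography}
\end{document}
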